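\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pq}{\mathbf P}
\newcommand{\Eq}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\z}{\mathsf z}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Causal limit and Poisson boundary of the relativistic diffusion in arbitrary Robertson--Walker space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
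We study the relativistic diffusion in a Robertson--Walker space-time whose expansion function is any smooth positive function. An explicit necessary and sufficient test decides whether the diffusion ends at the endpoint of a light ray or at timelike infinity. We also prove that its Poisson boundary is always generated by the limit of the momentum norm and by one random class of light rays.
\end{abstract}

\section{Introduction}

Dudley \cite{Du} constructed the Lorentz-covariant diffusion on the unit tangent bundle of Minkowski space-time, and Franchi and Le Jan \cite{FLJ} extended it to all Lorentz manifolds. Their study of the Schwarzschild geometry led them to suggest that the bounded harmonic functions of this \emph{relativistic diffusion} are described by classes of light rays. In Minkowski space-time the Poisson boundary was found by Bailleul \cite{Ba}; see also \cite{BR,AT16}.

The most complete results in curved geometry concern Robertson--Walker (RW) space-times $(0,T)\times_\alpha M$. Angst \cite{A16} proved that the diffusion converges to the causal boundary and described the limit. He assumes that $\alpha$ is log-concave, and models either a Big Crunch or an expansion of polynomial, subexponential or exponential type. The Poisson boundary was computed for flat fibres and exponential growth in \cite{A15}, and for the expanding models of \cite{A16} by Angst and Tardif \cite{AT20}. For flat fibres with infinite horizon, the latter paper requires $t\alpha'/\alpha\to c\in(0,1]$.

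In this article we remove all assumptions of monotonicity, log-concavity and growth. Every inextendible timelike curve defines a point of the causal boundary, so the questions are which point is reached, and what else the path remembers. The answers involve an explicit series $J(w_1)$, computed from $\alpha$ in Section \ref{sec.results}.

\begin{thmintro}[Theorems \ref{thm.causal} and \ref{thm.poisson} below]
Let $\alpha$ be any smooth positive function on $(0,T)$, and let $M$ be $\R^d$, $\Hy^d$ or $\Sp^d$, with $d\ge3$.
\begin{enumerate}
\item Suppose that $M$ is noncompact and $\int^Tdt/\alpha=\infty$. If $J(w_1)<\infty$, the diffusion almost surely has the same causal limit as a light ray. Otherwise it almost surely converges to timelike infinity $i^+$, and no light ray has the same limit.
\item In all cases, the invariant $\sigma$-field is generated by the limit of the norm of the comoving momentum and by one random point of a homogeneous quotient of the space of light rays.
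\end{enumerate}
\end{thmintro}

Thus the suggestion of Franchi and Le Jan holds for all these space-times as a statement on harmonic functions, provided the limiting momentum is recorded when it is finite. Its pathwise form, that the diffusion is asymptotic to a light ray, can fail even for log-concave $\alpha$. We also find the exact condition for the convergence of the direction of motion. In the physical dimension $d=3$ it contains a logarithm which is absent from \cite{A16,AT20}.

The quotient in the second statement is identified explicitly whenever the causal limit is not $i^+$. In the remaining case we prove that it belongs to a short list, but we do not give a test which selects a member of that list.

Section \ref{sec.back} recalls the setting, Section \ref{sec.results} states the results, and Section \ref{sec.proofs} contains the proofs.

\section{Geometrical and probabilistic background}\label{sec.back}

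\subsection{Robertson--Walker space-times}

Let $0<T\le\infty$, let $\alpha>0$ be smooth on $(0,T)$, and let $M\in\{\R^d,\Hy^d,\Sp^d\}$, $d\ge3$. The space-time is $(0,T)\times M$ with metric $-dt^2+\alpha(t)^2g_M$. We fix $t_0\in(0,T)$ and $o\in M$, and write
\[
H=\alpha'/\alpha,\qquad \eta(t)=\int_{t_0}^t\frac{du}{\alpha(u)}.
\]
Let $G$ be the connected isometry group of $M$, with Lie algebra $\mathfrak g$. We identify $G$ with the bundle of direct orthonormal frames, and view $\Hy^d$ as a hyperboloid in $\R^{1,d}$.

Light rays are the curves $t\mapsto(t,\exp_x(\eta(t)\Theta))$ with $(x,\Theta)\in T^1M$. They form the homogeneous space $T^1M=G/SO(d-1)$.

The point of the causal boundary defined by an inextendible causal curve $(t,x_t)$ is its past \cite{GKP}. This is the set $\{(t,x):\eta(t)<-B(x)\}$, where
\begin{equation}\label{eq.B}
B(x)=\lim_{t\to T}\big(\mathrm{dist}(x,x_t)-\eta(t)\big)
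\end{equation}
is a nonincreasing limit. If $\eta(T)<\infty$, it is determined by $x_T=\lim x_t$. If $\eta(T)=\infty$, there are two possibilities. Either $B\equiv-\infty$, and the point is $i^+$; or $M$ is noncompact and $B$ is a Busemann function, and the point is the endpoint of a light ray. Busemann functions are \emph{not} taken modulo constants. They form a homogeneous space $\mathcal H\simeq\R\times\Sp^{d-1}$, which fibres over the sphere at infinity $\partial M$.

\subsection{The relativistic diffusion in Robertson--Walker space-times}

The diffusion has generator $\mathcal L_0+\frac{\sigma^2}2\Delta_{\mathcal V}$, where $\mathcal L_0$ generates the geodesic flow and $\Delta_{\mathcal V}$ is the vertical Laplacian. Rescaling the metric, we take $\sigma=1$. We use the decomposition of \cite[Section 4]{A16}, but parametrize by $t$ instead of the proper time $s$. Put
\[
a=\alpha\sqrt{\dot t^2-1},\qquad E=\sqrt{a^2+\alpha^2},\qquad\Theta=\dot x/|\dot x|.
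\]
The process starts at time $t_0$ with $a>0$; the case $a=0$ reduces to this one by the Markov property.

The \emph{temporal process} $(a_t)$ is a diffusion with generator
\begin{equation}\label{eq.gen}
\tfrac12a^{1-d}\,\partial_a\big(a^{d-1}\alpha E\,\partial_a\big).
\end{equation}
It is the norm of an elliptic diffusion in $\R^d$, the comoving momentum, whose coefficients grow linearly. So it is defined and positive on $[t_0,T)$, and it has positive densities. We use four clocks, all vanishing at $t_0$:
\[
ds=\frac\alpha E\,dt,\qquad d\ell=\frac a{\alpha E}\,dt,\qquad dC=k(t,a)\,dt,\qquad dS=\rho\,dt,
\]
where $k(t,a)=\alpha^3/(a^2E)$ and $\rho=\alpha E/a^2$. For $y=\log a$ and a Brownian motion $W^0$,
\begin{equation}\label{eq.y}
dy=\Big(\frac{d-2}2\rho+\frac\alpha{2E}\Big)dt+\sqrt\rho\,dW^0,\qquad
\partial_y\log\rho\in[-2,-1],\quad\partial_y\log k\in[-3,-2].
\end{equation}
Note that $\alpha/E\le\rho$, and that $\alpha/E$ decreases with $y$.

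Let $\Pq$ be the law conditioned on the temporal process. Under $\Pq$ we have $dx=\Theta\,d\ell$, and $\Theta$, read in a parallel frame, is a spherical Brownian motion with clock $C$. Equivalently, $(x,\Theta)$ is the projection of a frame $g=(x,\Theta,e_2,\dots,e_d)\in G$ solving
\begin{equation}\label{eq.g}
dg=g\Big(H_0\,d\ell+\sum_{i=2}^dV_i\circ dW^i\Big),\qquad d\la W^i,W^j\ra=\delta_{ij}\,dC .
\end{equation}
Here $H_0$ generates the geodesic flow and $V_i$ the rotations of the plane $(\Theta,e_i)$.

A random variable is \emph{invariant} if it depends only on the germ of the path at $T$. Such variables generate a $\sigma$-field $\mathrm{Inv}$, the Poisson boundary, and the bounded ones correspond to the bounded harmonic functions.

\section{Statement of the results}\label{sec.results}

\subsection{An integral test for the angular clock}

The typical size of $a_t$ turns out to be the solution of
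\[
m'=\alpha+\alpha^2/m,\qquad m(t_0)=1.
\]
Since $m^2\ge1+2\int\alpha^2$, we have $m(t)\asymp1+\int_{t_0}^t\alpha+(\int_{t_0}^t\alpha^2)^{1/2}$. Let $I_n=[t_n,t_{n+1})$ be the interval on which $2^n\le m<2^{n+1}$. For a continuous weight $w>0$, set
\[
\kappa=\frac{\alpha^3}{m^2(m+\alpha)},\qquad c_n=\int_{I_n}w\kappa\,dt,
\]
\[
J(w)=\int_{t_0}^Tw\kappa\,dt\quad(d\ge4),\qquad
J(w)=\sum_n\int_{I_n}w\kappa\,\log\Big(e+\min\Big(\frac m\alpha,\frac1{c_n}\Big)\Big)dt\quad(d=3).
\]

\begin{thm}\label{thm.test}
Almost surely, $\int_{t_0}^Tw\,dC$ is finite if $J(w)<\infty$, and infinite otherwise. Almost surely, the proper lifetime is finite if $\int^T\alpha/(m+\alpha)\,dt<\infty$, and infinite otherwise.
\end{thm}

\begin{cor}\label{cor.H}
Suppose that $T=\infty$ and that $H$ is nonnegative and nonincreasing. Then $J(1)<\infty$ if and only if
\[
\int^\infty H^3\,dt<\infty\quad(d\ge4),\qquad\int^\infty H^3\log(e+1/H)\,dt<\infty\quad(d=3).
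\]
\end{cor}

\begin{rem}
The condition for $d\ge4$ is that of \cite{A16}. For $d=3$ and $H^3=1/(t\log^\beta t)$ at infinity, the clock $C$ converges exactly when $\beta>2$. This corrects two statements in the arXiv versions of earlier papers. The remark on the critical case in \cite[Section 4.2]{A16} asserts divergence for all $\beta>1$, and \cite[Theorem 6]{AT20} asserts convergence of the direction for all $\beta>1$.
\end{rem}

\subsection{Convergence towards the causal boundary}

Define two weights by
\[
(w_1,w_2)=(1+\eta,\,1+\eta^2)\ \text{ for }\R^d,\qquad(1,\,e^{2\eta})\ \text{ for }\Hy^d,\qquad(1,1)\ \text{ for }\Sp^d.
\]

\begin{thm}\label{thm.causal}
The following statements hold almost surely.
\begin{enumerate}
\item If $\eta(T)<\infty$, then $x_t$ converges, and $(x_t,\Theta_t)$ converges if and only if $J(1)<\infty$.
\item If $\eta(T)=\infty$ and $M$ is noncompact, the causal limit is the endpoint of a light ray when $J(w_1)<\infty$, and it is $i^+$ when $J(w_1)=\infty$.
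\end{enumerate}
\end{thm}

For $\eta(T)=\infty$ and $M=\Sp^d$, the only possible limit is $i^+$. Theorems \ref{thm.test} and \ref{thm.causal} need only $\alpha\in C^2$.

\begin{exa}
Let $H$ decrease smoothly through plateaus of height $h_n\downarrow0$ and length $h_n^{-3}$, separated by intervals of length one. Choose $h_n\le1$ inductively so that $h_n\alpha\le1$ at the start of the $n$-th plateau. Each plateau contributes at least $1/2$ to $\eta$, and $1$ to $\int H^3$. So $\alpha$ is increasing and log-concave, and the diffusion converges to $i^+$ for all three fibres. This function belongs to none of the three growth classes of \cite{A16}. In particular, log-concavity and an infinite horizon do not force polynomial growth, a property used there to exclude $i^+$.
\end{exa}

\subsection{The Poisson boundary}

The limit $a_T=\lim a_t$ exists almost surely. It is finite and positive if $m(T)<\infty$, and equals $+\infty$ otherwise (Lemma \ref{lem.tail}). The \emph{osculating ray} at time $t$ is the light ray through $(t,x_t)$ with direction $\Theta_t$.

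\begin{thm}\label{thm.poisson}
For every $\alpha$ and every starting point, $\mathrm{Inv}=\sigma(a_T,Y)$ up to null sets. Here $Y$ is a $G$-equivariant variable with values in a homogeneous quotient of the space of light rays, as follows.
\begin{enumerate}
\item If $J(w_2)<\infty$, the osculating ray converges and $Y\in T^1M$ is its limit.
\item If $J(w_1)<\infty=J(w_2)$, then $Y\in\mathcal H$ is the causal limit \eqref{eq.B}.
\item If $J(w_1)=\infty$ and $\eta(T)<\infty$, then $Y=x_T\in M$ is the causal limit.
\item If $J(w_1)=\infty$ and $\eta(T)=\infty$, the causal limit is $i^+$, and the quotient is
\begin{itemize}
\item $\partial M$ or $\mathcal H$, if $M=\R^d$ and $J(1)<\infty$;
\item a point or $M$, if $M=\R^d$ and $J(1)=\infty$;
\item a point, $M$, $\partial M$ or $\mathcal H$, if $M=\Hy^d$;
\item a point, $M$ or $M/\{\pm1\}$, if $M=\Sp^d$.
\end{itemize}
\end{enumerate}
\end{thm}

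We do not claim that every alternative in the last case occurs.

\begin{exa}
Suppose that $T=\infty$ and that $\alpha$ has one of the forms below for large $t$; then $\kappa\asymp t^{-3}$. For $M=\R^d$ and $\alpha=(\log t)^\beta$, the first case holds if $\beta>1/2$, and the second if $\beta\le1/2$. For $M=\Hy^d$ and $\alpha=ct$, the first case holds if $c>1$, and the second if $c\le1$.
\end{exa}

\section{Proofs of the results}\label{sec.proofs}

We treat the temporal process first and the spatial components afterwards. The letters $c,K$ denote positive constants which may change from line to line. We use two elementary facts.

\emph{Tube estimate.} Consider a real It\^o process with bounded drift, and with diffusion coefficient bounded above and below. It stays in a given tube around a Lipschitz path, for a bounded time, with probability bounded below in terms of these data. This follows from Girsanov's theorem and a time change.

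\emph{Jeulin's argument} \cite{Je}. Let $X_t\ge0$ be random, let $\phi_t\ge0$ and a measure $\mu$ be deterministic, and suppose that $\lim_{\e\to0}\limsup_{t\to T}\PP(X_t<\e\phi_t)=0$. If $\int X\,d\mu<\infty$ with positive probability, then $\int^T\phi\,d\mu<\infty$. Indeed, take $A=\{\int X\,d\mu\le L\}$ of positive probability; then $\EE[1_AX_t]\ge c\phi_t$ near $T$.

\subsection{Asymptotic behavior of the temporal process}

\begin{lemma}\label{lem.small}
From any starting point $(t_*,a_*)$, and with $K$ depending only on $d$,
\begin{equation}\label{eq.U}
\PP\big(a_t\le z\,(m(t)-m(t_*))\big)\le Kz^d,\qquad z>0.
\end{equation}
From a fixed starting point at time $t_0$ we have $\EE a_t^2\le Km(t)^2$. Moreover, uniformly over $t$ bounded away from $t_0$ and over nonincreasing functions $F\ge0$,
\begin{equation}\label{eq.two}
\EE F\big(a_t/m(t)\big)\asymp\int_0^1F(z)z^{d-1}dz.
\end{equation}
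\end{lemma}

\begin{proof}
The generator sends $a^2$ to at most $(d+1)\alpha E$. So $N=(\EE a_t^2)^{1/2}$ satisfies $N'\le\frac{d+1}2(\alpha+\alpha^2/N)$, which gives $N\le Km$.

By \eqref{eq.gen}, the distribution function $P(t,a)=\PP(a_t\le a)$ solves
\[
\partial_tP=\tfrac12\alpha E\,a^{d-1}\partial_a(a^{1-d}\partial_aP),\qquad P(t,0)=0.
\]
Let $\Phi(z)=\int_0^zu^{d-1}e^{-4u}du$ and $r=m-m(t_*)+\e$, with $\e<\min(1,a_*)$. The function $\Phi(a/r)/\Phi(1)$ is a supersolution wherever $r'\le2\alpha E/a$. This holds for $a\le r$, because then $2\alpha E/a\ge\alpha+\alpha^2/a\ge m'$. The function also dominates $P$ on the parabolic boundary of $\{0\le a\le r(t)\}$. The maximum principle gives \eqref{eq.U} as $\e\to0$.

Next, $c(a/m)^d$ is a subsolution. Choose $L\ge1$ such that $P(t,Lm(t))\ge1/2$ for all $t$. At a fixed time $t'>t_0$ the momentum has a positive continuous density, so $P(t',a)\ge ca^d$ for bounded $a$. For small $c$, the maximum principle on $\{t\ge t',\,a\le Lm\}$ gives $P(t,zm)\ge cz^d$ for $z\le1$. The two bounds yield \eqref{eq.two} after integration by parts.
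\end{proof}

\begin{lemma}\label{lem.tail}
The difference $\eta(t)-\ell_t$ converges almost surely. If $m(T)<\infty$, then $0<a_T<\infty$ and $C_T\le S_T<\infty$. If $m(T)=\infty$, then $a_T=S_T=\infty$. For every initial law, the invariant $\sigma$-field of $(a_t)$ is generated by $a_T$.
\end{lemma}

\begin{proof}
In the clock $S$, the process $y$ is a Brownian motion plus a bounded drift which is at least $1/2$. Hence $1/a$ is a supermartingale, and $d(\eta-\ell)=ds/(E+a)\le e^{-y}dS$ is integrable. If $m(T)<\infty$, the submartingale $a^2$ is bounded in $L^1$. So $a_T\in(0,\infty)$, and $dS\asymp dm$ along the path. If $m(T)=\infty$, then $y-\log m$ is tight by Lemma \ref{lem.small}. This forces $S_T=\infty$, and then $y\to\infty$.

Let $A$ be an invariant event of the temporal process, and $h(t,y)=\PP_{t,y}(A)$. Take two copies $y,y'$ which are conditionally independent given $a_T$.

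If $m(T)=\infty$, both $y_t-\log m$ and $y_t'-\log m$ are tight. In the time $\log m$, the process $y-\log m$ satisfies the assumptions of the tube estimate on compact sets. So, for two points within distance $L$ of $\log m(t)$, independent diffusions started there meet with probability at least $c(L)$. The values of $h(t,\cdot)$ at these points then differ by at most $1-c(L)$.

If $m(T)<\infty$, put $R=m(T)-m(t)$. Then $(y_t-y_t')/\sqrt R$ is tight. The same bound on $h$ holds, after Brownian scaling in the time $m$, for two points of $[-L,L]$ within distance $L\sqrt R$ of each other.

In both cases $h(t,y_t)\to1_A$, so $1_A$ takes the same value on the two copies. Hence $A\in\sigma(a_T)$.
\end{proof}

\subsection{Proof of the integral test}

\begin{proof}[Proof of Theorem \ref{thm.test}]
The lifetime is $\int\alpha/E\,dt$, and $\EE[\alpha/E]\asymp\alpha/(m+\alpha)$ by \eqref{eq.two}. Its criterion follows from Fubini's theorem and Jeulin's argument.

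If $m(T)<\infty$, then $k(t,a_t)\asymp\kappa(t)$ along the path and there are finitely many $I_n$, so the first assertion is clear. Assume $m(T)=\infty$. For $z\le1$ we have
\[
k(t,zm)\asymp\kappa\,z^{-2}\,\frac{1+\alpha/m}{z+\alpha/m}.
\]
Thus \eqref{eq.two} gives, uniformly in $z_0\in[0,1]$,
\begin{equation}\label{eq.Ek}
\EE\,k(t,a_t\vee z_0m)\asymp
\begin{cases}\kappa,&d\ge4,\\ \kappa\log\big(e+\min(m/\alpha,1/z_0)\big),&d=3.\end{cases}
\end{equation}
If $\sum c_n=\infty$, Jeulin's argument gives $\int w\,dC=\infty$ almost surely. Together with \eqref{eq.Ek} for $z_0=0$, this settles $d\ge4$. Now let $d=3$ and $\sum c_n<\infty$, and discard the finitely many $n$ with $c_n>1$.

Suppose $J(w)<\infty$. By \eqref{eq.two}, $\EE[2^n/a_{t_n}]\le K$. The maximal inequality for $1/a$ gives $\PP(\inf_{I_n}a\le2^{n+1}c_n)\le Kc_n$. So almost surely $a_t\ge c_nm(t)$ on $I_n$ for all large $n$. We conclude by \eqref{eq.Ek} with $z_0=c_n$.

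Suppose $J(w)=\infty$. Let $\Sigma_N$ be the sum over $1\le n\le N$ of $\int_{I_n}w\,k(t,a_t\vee c_n^{1/3}m)\,dt$. Each term is at most $K$, and $\EE\Sigma_N\to\infty$ by \eqref{eq.Ek}. From any starting point at a time in $I_n$, \eqref{eq.U} shows that the upper bound in \eqref{eq.Ek} holds after $t_{n+2}$. The conditional expectation of the part of $\Sigma_N$ still to come is therefore always at most $K+K\EE\Sigma_N$. Kac's moment formula gives
\[
\EE\Sigma_N^2\le2\,\EE\Sigma_N\,(K+K\EE\Sigma_N).
\]
By the Paley--Zygmund inequality, $\int w\,dC=\infty$ with positive probability. By Lemma \ref{lem.tail} this holds almost surely.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.H}]
For $d=3$ and $w=1$, the minimum in $J$ can be replaced by $m/\alpha$. Indeed, where $\alpha/m<c_n$ we have $\kappa\log(e+m/\alpha)\le Kc_n\alpha/m$, and $\int_{I_n}\alpha/m\le\log2$.

Let $\Lambda=1+\int_{t_0}^t\alpha$ and $q=\alpha/\Lambda$. Since $H$ is bounded, so is $q$; hence $m\asymp\Lambda$ and $\kappa\asymp q^3$. Put $\chi(q)=q^2$ for $d\ge4$, and $\chi(q)=q^2\log(e+1/q)$ for $d=3$. We must compare $\int q\chi(q)$ with $\int H\chi(H)$. Monotonicity gives $H\int_{t_0}^t\alpha\le\alpha$, so $H\le Kq$ for large $t$. Conversely, $q'=q(H-q)$ gives
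\[
\frac d{dt}\int_0^q\chi(z)\frac{dz}z=\chi(q)(H-q)\le H\chi(2H)-\tfrac12q\chi(q),
\]
and it remains to integrate.
\end{proof}

\subsection{Renormalization of additive functionals}

The next result is needed only for the last case of Theorem \ref{thm.poisson}.

\begin{prop}\label{pro.renorm}
Let $Z_t=\int_{t_0}^tw\,dC$. Let $h(t,a,z)$ be bounded together with its first two $z$-derivatives, and such that $h(t,a_t,z+Z_t)$ is a martingale for every $z$ and every starting point. Suppose that, from some starting point at time $t_0$, the martingale $\lambda_t=\partial_zh(t,a_t,Z_t)$ has a limit $\lambda_T$ which is nonzero with positive probability. Then there are times $s_j\to T$ and Borel functions $b_j$ such that $Z_{s_j}-b_j(a_{s_j})$ converges almost surely, for every initial law.
\end{prop}

\begin{proof}
Write $f(t,y)=w(t)k(t,e^y)$ and $h_t=h(t,a_t,Z_t)$.

\smallskip\noindent\emph{Step 1: a local inequality.}
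Let $\tau$ be a stopping time, $y_*=y_\tau$, and let $r(t)=\int_\tau^t\rho(u,y_*)du$ be the \emph{frozen clock}. Let $\tau'\in(\tau,T)$ be $\F_\tau$-measurable with $L=r(\tau')\le10$, and put
\[
\phi=L^{-3/2}r(L-r),\qquad\tilde F=\int_\tau^{\tau'}\phi\,f(t,y_*)\,dt.
\]
Let $\tau''\in[\tau,\tau']$ be a stopping time. Assume that, given $\F_\tau$, the event
\[
\{\tau''<\tau'\}\cap\{|y-y_*|\le2\text{ on }[\tau,\tau']\}
\]
has probability at most a small constant $c_0(d)$. We claim that
\begin{equation}\label{eq.local}
\lambda_\tau^2\min(\tilde F^2,\lambda_\tau^2)\le KV,\qquad V=\EE\big[(h_{\tau''}-h_\tau)^2+(\lambda_{\tau''}-\lambda_\tau)^2\mid\F_\tau\big].
\end{equation}

Condition on $\F_\tau$ and use the time $r$, with driving Brownian motion $\tilde W$. On the strip $|y-y_*|\le2$, the drift and the diffusion coefficient $\Sigma$ of $y$ are bounded and Lipschitz in $y$, and $\Sigma\ge e^{-2}$. The constants depend only on $d$. For small $\vartheta>0$, define
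\[
y'=y+\vartheta\phi\,\mathcal E,\qquad d\mathcal E=\mathcal E\,\frac{\Sigma(y')-\Sigma(y)}{y'-y}\,d\tilde W,\qquad\mathcal E_\tau=1.
\]
We do so until $y$ leaves $[y_*-1,y_*+1]$ or $\mathcal E$ leaves $[1/K,K]$; afterwards $y'$ follows the equation of $y$. Let $\Gamma$ be the event that neither exit occurs before $\tau'$. By the tube estimate, $\PP(\Gamma)\ge c$ for a suitable $K$.

The process $y'$ has diffusion coefficient $\Sigma(y')$. Its drift differs from the original one by $O(1+|d\phi/dr|)$, which is bounded in $L^2(dr)$. By Girsanov's theorem, its law has a density bounded in $L^2$ with respect to that of $y$. On $\Gamma$, by \eqref{eq.y},
\[
y'_{\tau'}=y_{\tau'},\qquad Z_{\tau'}-Z'_{\tau'}\asymp\vartheta\tilde F.
\]
We may assume $V\le c\lambda_\tau^2$ with $c$ small, since otherwise \eqref{eq.local} is trivial. Removing from $\Gamma$ at most half of its probability, we then ensure that $\tau''=\tau'$ for both paths and that $|\lambda_{\tau'}|\ge|\lambda_\tau|/2$. Take $\vartheta=c\min(1,|\lambda_\tau|/\tilde F)$. Taylor's formula in $z$ gives
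\[
|h'_{\tau''}-h_{\tau''}|\ge c|\lambda_\tau|\min(\tilde F,|\lambda_\tau|)\quad\text{on }\Gamma.
\]
By Cauchy--Schwarz, the left side has expectation at most $KV^{1/2}$. This proves \eqref{eq.local}.

Apply \eqref{eq.local} to increasing stopping times $\tau_j\to T$ with $\tau_j''\le\tau_{j+N}$, for a fixed $N$. Orthogonality of martingale increments gives $\EE\sum V_j<\infty$. Hence
\begin{equation}\label{eq.sq}
\sum_j\tilde F_j^2<\infty\quad\text{almost surely on }\{\lambda_T\ne0\}.
\end{equation}

\smallskip\noindent\emph{Step 2: the case $m(T)<\infty$.}
For large $j$, define $\tau_j$ by $m(T)-m(\tau_j)=2^{-j}$, and take $\tau_j'=\tau_j''=\tau_{j+3}$. Along the path $L_j\asymp2^{-j}$; we skip the finitely many $j$ with $L_j>10$. Then \eqref{eq.sq} gives the deterministic bound
\[
\sum_j2^{-j}\Big(\int_{\tau_j}^{\tau_{j+1}}f(t,0)\,dt\Big)^2<\infty.
\]
Put $U(t,y)=\int_{t_0}^tf(u,y)du$. Young's convolution inequality gives $\int U(t,0)^2dm<\infty$. Since $|\partial_yU|+|\partial_y^2U|\le KU$ and $dS\asymp dm$, It\^o's formula shows that $Z_t-U(t,y_t)$ converges.

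\smallskip\noindent\emph{Step 3: square summability when $m(T)=\infty$.}
The frozen clocks now diverge at $T$. Let $\tau_0=t_0$, and let $r_j$ be the frozen clock started at $\tau_j$. Let $\tau_{j+1}$ be the first time after $\tau_j$ at which $|y-y_{\tau_j}|=1$ or $r_j=1$. Put $\varrho_j=r_j(\tau_{j+1})$. Then $\Delta_j=S_{\tau_{j+1}}-S_{\tau_j}$ lies between $e^{-2}\varrho_j$ and $e^2$, and $\PP(\varrho_j<\e\mid\F_{\tau_j})\to0$ uniformly as $\e\to0$.

Take $r_j(\tau_j')=10$ and $\tau_j''=\tau_j'\wedge\tau_{j+N}$. The assumption of Step 1 holds for large $N$: inside the strip, $S$ increases by at most $10e^4$ before $\tau_j'$, whereas each $\Delta_i$ exceeds a constant with conditional probability at least $1/2$. Set
\[
F_j=\int_{\{0\le r_j\le1\}}f(t,y_{\tau_j})\,dt,\qquad U_j=\int_{t_0}^{\tau_j}e^{-(S_{\tau_j}-S_t)}dZ_t.
\]
The interval $\{0\le r_{j+1}\le1\}$ is contained in $\{\varrho_j\le r_j\le9\}$. Therefore
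\[
F_{j+1}\le K\e^{-1}\tilde F_j+e^3F_j1_{\{\varrho_j<\e\}},\qquad U_{j+1}\le e^{-\Delta_j}U_j+e^3F_j.
\]
For $\e$ small enough, these inequalities give
\[
\EE[F_{j+1}^2\mid\F_{\tau_j}]\le\tfrac12F_j^2+K\tilde F_j^2,\qquad
\EE[U_{j+1}^2\mid\F_{\tau_j}]\le(1-c)U_j^2+KF_j^2.
\]
By \eqref{eq.sq} and the Robbins--Siegmund convergence theorem for almost supermartingales, $\sum F_j^2$ and $\sum U_j^2$ are finite on $\{\lambda_T\ne0\}$.

Let $A_i$ be the increment of $Z$ over $\{i\le S\le i+1\}$. Then $A_i\le KU_j$ for the first $j$ such that $S_{\tau_j}\ge i+1$, and each $j$ is used a bounded number of times. So $\sum A_i^2<\infty$ with positive probability. This event is invariant, since shifting the grid does not affect it. By Lemma \ref{lem.tail} it is almost sure.

\smallskip\noindent\emph{Step 4: concentration when $m(T)=\infty$.}
We use F\"ollmer's drift, as in the proof of transportation inequalities in \cite{DGW}. Let $A$ be an event with $\PP(A)\ge p$. Under $\PP(\cdot\mid A)$, Girsanov's theorem gives $dW^0=d\tilde W+\pi\,dt$, where $\tilde W$ is a Brownian motion and $\EE\int\pi^2dt\le2\log(1/p)$. Let $y'$ solve \eqref{eq.y} with noise $\tilde W$ and the same starting point as $y$; it has the unconditioned law. Put
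\[
v=|y-y'|,\qquad\gamma=1-e^{-v},\qquad\rho^*=\max(\rho,\rho'),\qquad\chi^2=\min(\rho,\rho')/\rho^*,
\]
where $\rho'=\rho(t,y')$. By \eqref{eq.y}, $e^{-v}\le\chi\le e^{-v/2}$, so $\gamma/2\le1-\chi\le\gamma$. Apart from the term in $\pi$, the drift of $v$ is at most $-\frac12(1-\chi^2)\rho^*$. Its bracket has density $(1-\chi)^2\rho^*$. The drift of $v-1+e^{-v}$, a $C^2$ function of $y-y'$, is thus at most
\[
\tfrac12(1-\chi)\gamma\rho^*\big(-(1+\chi)+\chi\big)+\gamma|\pi|\sqrt{\rho^*}\le-\tfrac18\gamma^2\rho^*+2\pi^2.
\]
Hence $\EE\int\gamma^2\rho^*dt\le32\log(1/p)$.

The process $\gamma^2$ has drift $O(\gamma^2\rho^*+\pi^2)$ and bracket density $O(\gamma^4\rho^*)$. On an interval $\{i\le S\le i+1\}$, its supremum is at most $\int\gamma^2\rho^*dt$ plus its oscillation. On this interval, the Burkholder--Davis--Gundy inequality gives
\[
\EE\sup\gamma^2\le K\,\EE\!\int(\gamma^2\rho^*+\pi^2)dt+K\big(\EE\sup\gamma^2\big)^{1/2}\Big(\EE\!\int\gamma^2\rho^*dt\Big)^{1/2}.
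\]
Absorb the last term and sum over $i$. Doing the same for the clock $S'$ of $y'$, we obtain
\[
\EE\,\Xi\le K\log(1/p),\qquad\Xi=\sum_i\sup_{i\le S\le i+1}\gamma^2+\sum_i\sup_{i\le S'\le i+1}\gamma^2.
\]
For $t'<t''$, put $D=Z_{t''}-Z_{t'}$ and $R^2=\sum_{i\ge S_{t'}-1}A_i^2$. Let $D',R'$ be the same quantities for $y'$. Since $|f(t,y)-f(t,y')|\le3\gamma\,(f(t,y)+f(t,y'))$,
\begin{equation}\label{eq.DD}
|D-D'|\le3\,\Xi^{1/2}(R+R').
\end{equation}
By Step 3, $R\to0$ almost surely as $t'\to T$. Given $\e>0$ and $p<1/4$, take $t'$ so late that $\PP(R>\e)\le p$. Let $q_-$ and $q_+$ be quantiles of $D$ of orders $2p$ and $1-2p$. The events $A=\{D\le q_-,R\le\e\}$ and $A'=\{D\ge q_+,R\le\e\}$ have probability at least $p$. In the above coupling, with positive probability, $y'\in A'$ and $\Xi\le2K\log(1/p)/p$. So \eqref{eq.DD} gives $q_+-q_-\le K(p)\e$.

Thus $Z_{t''}-Z_{t'}$ minus its median tends to zero in probability as $t',t''\to T$. Along a sufficiently sparse sequence $s_j$, there are therefore constants $b_j$ such that $Z_{s_j}-b_j$ converges almost surely. This event is invariant, so Lemma \ref{lem.tail} extends the conclusion to every initial law.
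\end{proof}

\subsection{Convergence to the causal boundary}

\begin{proof}[Proof of Theorem \ref{thm.causal}]
We work under $\Pq$. If $\eta(T)<\infty$, the path $x$ has finite length, so it converges together with its parallel frame. The spherical Brownian motion converges exactly when $C_T<\infty$, and Theorem \ref{thm.test} applies.

Now let $\eta(T)=\infty$ and let $M$ be noncompact. For almost every choice of $o$, the path almost surely avoids $o$. Put $r=\mathrm{dist}(o,x)$ and $u=\la\nabla r,\Theta\ra$. Then $dr=u\,d\ell$ and
\begin{equation}\label{eq.u}
du=\mathrm{ct}(r)(1-u^2)\,d\ell-\tfrac{d-1}2u\,dC+dN,\qquad d\la N\ra=(1-u^2)\,dC,
\end{equation}
where $\mathrm{ct}(r)$ is $1/r$ or $\coth r$. By Lemma \ref{lem.tail}, the limit differs from $i^+$ exactly when $\int(1-u)d\ell<\infty$.

\emph{The case $C_T=\infty$.} Suppose that $A=\{\int(1-u)d\ell\le L\}$ has positive probability. On $A$ we have $r\to\infty$, so the first term of \eqref{eq.u} is integrable. Variation of constants gives, for $t'<t$,
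\[
u_t=e^{-\frac{d-1}2(C_t-C_{t'})}u_{t'}+N_{t',t}+D_{t',t}.
\]
Here $N_{t',t}$ is centred given $\F_{t'}$ and bounded in $L^2$. So $D_{t',t}$ is bounded in $L^2$ too, and on $A$ it tends to zero as $t'\to T$, uniformly in $t$. Let $t\to T$ and then $t'\to T$, approximating $A$ by events of $\F_{t'}$. We get $\Eq[1_Au_t]\to0$. Since $\ell_T=\infty$, this contradicts the definition of $A$. The limit is $i^+$.

\emph{The case $C_T<\infty$, $M=\Hy^d$.} We argue as in \cite{A16}. The last two terms of \eqref{eq.u} converge and $u$ is bounded. So $\int(1-u^2)d\ell<\infty$, and $u$ converges to $\pm1$. The limit is $1$ because $r\ge0$. Hence $\int(1-u)d\ell<\infty$.

\emph{The case $C_T<\infty$, $M=\R^d$.} Here $\Theta_t\to\Theta_T$ and $x_t/\ell_t\to\Theta_T$. The difference $\ell-r$ is bounded if and only if
\[
\int\big(1-\la\Theta_t,\Theta_T\ra\big)\,d\ell_t<\infty.
\]
One direction follows from $r\ge\la x,\Theta_T\ra$. The other follows from Fatou's lemma, with $x_{t'}/|x_{t'}|$ in place of $\Theta_T$ and $t'\to T$. The integrand has mean of order $C_T-C_t$. Divided by $C_T-C_t$, it converges in law to a positive variable. By Fubini's theorem and Jeulin's argument, the integral is almost surely finite or infinite according to $\int(C_T-C_t)d\ell_t=\int\ell\,dC$. Theorem \ref{thm.test} concludes the proof.
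\end{proof}

\subsection{Stabilizers of the Poisson boundary}\label{sec.stab}

We now prove Theorem \ref{thm.poisson}, apart from one case treated in Section \ref{sec.last}. We use an infinitesimal version of the method of periods \cite{Az}, which was applied to Minkowski space-time in \cite{BR}. The reduction to $G$-invariant variables is close to the d\'evissage of \cite{AT16}.

Let $\PP$ have an initial law with a positive density on $\{t=t_0\}$. It is quasi-invariant under $G$, and its marginals have positive densities. By H\"ormander's theorem, transition laws have densities and bounded harmonic functions are smooth. It therefore suffices to prove the theorem under $\PP$.

We use the following standard facts \cite[Theorem 2.1.19 and Appendix B]{Zi}. A nonsingular action of $G$ on a standard measure algebra is realized by a continuous action on a compact metric space. A Borel map which is equivariant almost everywhere has a version which is strictly equivariant on an invariant conull set. Thus $\mathrm{Inv}$ is generated by an equivariant variable $\z$ with values in a compact metric $G$-space. Apply the second fact to the paths restricted to $[t,T)$, for countably many $t$. We get a conull set of paths on which
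\begin{equation}\label{eq.strict}
\omega'=g\omega\text{ near }T\quad\Longrightarrow\quad\z(\omega')=g\,\z(\omega).
\end{equation}

A $G$-invariant harmonic function depends only on $(t,a)$. By Lemma \ref{lem.tail}, every $G$-invariant function of $\z$ is therefore a function of $a_T$.

Let $\mathfrak l$ be the Lie algebra of the stabilizer of $\z$. We shall use the following principle.
\begin{quote}
$(*)$ Let $Y$ be an invariant and equivariant variable with values in $G/L$, with $L$ connected. If $\mathfrak l$ contains the Lie algebra of the stabilizer of $Y$, then $\mathrm{Inv}=\sigma(a_T,Y)$.
\end{quote}
Indeed, choose $g$ measurably with $Y=gL$. Then $g^{-1}\z$ does not depend on this choice and is $G$-invariant.

Let $\mathfrak k(x)$ be the Lie algebra of the stabilizer of $x\in M$, and $\mathfrak m_t$ that of $(x_t,\Theta_t)$. For $\theta\in\partial M$, let $\mathfrak p_\theta$ be that of $\theta$, and $\mathfrak s_\theta$ that of a Busemann function centred at $\theta$. Then $\mathfrak s_\theta\simeq\mathfrak{so}(d-1)\ltimes\R^{d-1}$ has codimension one in $\mathfrak p_\theta$, and $\mathfrak k(x)\to\mathfrak s_\theta$ as $x\to\theta$. For noncompact $M$, all these stabilizers are connected.

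\begin{lemma}\label{lem.periods}
Almost surely, $\mathfrak l$ contains every limit point, as $t\to T$, of elements of $\mathfrak m_t$. If $C_T=\infty$, there are times $t_j'\to T$, depending only on the temporal process, such that $\mathfrak l$ contains every limit point of elements of $\mathfrak k(x_{t_j'})$.
\end{lemma}

\begin{proof}
Consider the functions $\Psi(\z)=\int\varphi(g)F(g\z)dg$, with $\varphi\in C_c^\infty(G)$ and $F$ continuous. We call them \emph{smooth}. The class is stable under translations and under differentiation by $X\in\mathfrak g$, and it separates points. So, for a countable dense family $(\Psi_i)$,
\[
\mathfrak l=\{X:X\Psi_i(\z)=0\text{ for all }i\}.
\]
Let $h_i$ be the harmonic function with boundary value $\Psi_i$. The linear form $X\mapsto Xh_i(t,a_t,x_t,\Theta_t)$ is a bounded martingale, and it converges to $X\mapsto X\Psi_i(\z)$. It vanishes on $\mathfrak m_t$, which proves the first claim.

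The bracket of $h_i$ along the path dominates $\int|\nabla_\Theta h_i|^2dC$, so this integral has finite expectation. If $C_T=\infty$, we can choose $t_j'$ such that $|\nabla_\Theta h_i|\to0$ along $t_j'$, $\Pq$-almost surely and for all $i$. Finally, $|Xh_i|\le K|X|\,|\nabla_\Theta h_i|$ for $X\in\mathfrak k(x_t)$ and a fixed norm on $\mathfrak g$. Indeed, the angular speed of $X$ is controlled by its eigenvalues, which are invariant under conjugation.
\end{proof}

\emph{The case $J(w_2)<\infty$.} The frame $\tilde g=g\,e^{-\ell H_0}$ solves $d\tilde g=\tilde g\circ\sum\mathrm{Ad}(e^{\ell H_0})V_i\,dW^i$. Since $|\mathrm{Ad}(e^{\ell H_0})V_i|^2\le Kw_2$, the driving martingale has a finite bracket, and $\tilde g$ converges in $G$. By Lemma \ref{lem.tail}, the osculating ray converges. Its stabilizer has Lie algebra $\mathfrak m_t$, so Lemma \ref{lem.periods} and $(*)$ prove case 1.

\begin{lemma}\label{lem.s}
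If $J(1)<\infty=J(w_2)$, then $\mathfrak l\supset\mathfrak s_\theta$ for an invariant and equivariant variable $\theta\in\partial M$.
\end{lemma}

\begin{proof}
Here $M$ is noncompact and $\eta(T)=\infty$. By the proof of Theorem \ref{thm.causal}, $u\to1$. Moreover $r\sim\eta$ in $\R^d$, and $r-\eta$ is bounded in $\Hy^d$.

Write $g_t=O_t\,n(v_t)\,e^{s_tH_0}$, where $O_t$ fixes $o$ and $v_t\in\R^{d-1}$. Here $n(v)$ is a transverse translation in $\R^d$, and a horospherical one in $\Hy^d$ (Iwasawa decomposition). The factors $O$ and $v$ are constant along the geodesic flow.

We claim that $O_t$ converges. Since $C_T<\infty$, it suffices that the first two derivatives of $O$ along the $V_i$ be bounded on $\{u\ge0\}$. This is clear in $\R^d$. In $\Hy^d$, $O$ is obtained by transporting the frame with the visual map $T_x^1M\to T_o^1M$. In stereographic coordinates centred at $\nabla r$, this map is the homothety of ratio $e^{-r}$, which gives the bound. Let $\theta$ be the limit of the forward endpoint of the geodesic tangent to $\Theta_t$.

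The coordinates of $v$ are $\la x,e_i\ra$ in $\R^d$ and $-\la o,e_i\ra$ in $\Hy^d$. By \eqref{eq.g},
\begin{equation}\label{eq.v}
dv=-q\,dW-\tfrac12v\,dC,\qquad q=ur\ \text{ or }\ q=u\sinh r.
\end{equation}
So $e^{C/2}v$ is a Brownian motion in $\R^{d-1}$ with clock $\int e^Cq^2dC$. This clock diverges, because $q^2\asymp w_2$ near $T$.

Let $A\in\mathfrak{so}(d-1)$ generate the rotations of a coordinate plane. Identify $\R^{d-1}$ with the Lie algebra of the $n(v)$. Then $\mathfrak m_t$ contains $\mathrm{Ad}(O_t)(A-Av_t)$. Planar Brownian motion approaches every point at arbitrarily late times. By Lemma \ref{lem.periods}, $\mathfrak l$ thus contains $\mathrm{Ad}(O_T)(A-Av)$ for all $v$. As $A$ and $v$ vary, these elements span $\mathfrak s_\theta$.
\end{proof}

\emph{Cases 2 and 3.} In case 2, the Busemann function \eqref{eq.B} is invariant and equivariant. The Lie algebra of its stabilizer contains $\mathfrak l\supset\mathfrak s_\theta$, and equals $\mathfrak s_\theta$ by dimension. In case 3 we have $C_T=\infty$, and $\mathfrak l\supset\mathfrak k(x_T)$ by Lemma \ref{lem.periods}. In both cases $(*)$ applies.

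\emph{Case 4.} By Lemmas \ref{lem.periods} and \ref{lem.s}, $\mathfrak l$ contains some $\mathfrak k(x)$ or some $\mathfrak s_\theta$. The $\mathfrak k(x)$-module $\mathfrak g/\mathfrak k(x)$ is irreducible. The $\mathfrak{so}(d-1)$-module $\mathfrak g/\mathfrak s_\theta$ is the sum of the line $\mathfrak p_\theta/\mathfrak s_\theta$ and of the standard module, and the latter generates $\mathfrak g$ together with $\mathfrak s_\theta$. Hence
\[
\mathfrak l=\mathfrak g,\quad\mathfrak k(x),\quad\mathfrak p_\theta\quad\text{or}\quad\mathfrak s_\theta.
\]
If $J(1)=\infty$, then $m(T)=\infty$ by Lemma \ref{lem.tail}. So $G$ acts ergodically, and the type of $\mathfrak l$ is deterministic.
\begin{itemize}
\item Let $M=\Sp^d$. An ergodic action of a compact group is essentially transitive. The stabilizer is $G$, $SO(d)$ or its normalizer, as claimed.
\item Let $M=\R^d$ and $J(1)=\infty$. A bounded harmonic function invariant under translations depends only on $(t,a,\Theta)$. It does not depend on $\Theta$, because spherical Brownian motions with the same infinite clock can be coupled. The types $\mathfrak p_\theta$ and $\mathfrak s_\theta$ would give a variable $\pm\theta$ which is invariant under translations but not under rotations, so they are excluded. For the other two types $(*)$ applies.
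\item Let $M=\R^d$ and $J(1)<\infty$. Lemma \ref{lem.s} gives $\mathfrak s_\theta\subset\mathfrak l\subset\mathfrak p_\theta$. If $\mathfrak l=\mathfrak p_\theta$ almost surely, $(*)$ applies with $Y=\theta$.
\item Let $M=\Hy^d$, so that $J(1)=\infty$. The algebra $\mathfrak l$ determines $x$ or $\theta$, and $(*)$ applies unless $\mathfrak l=\mathfrak s_\theta$.
\end{itemize}

\subsection{The renormalized Busemann function}\label{sec.last}

One situation of case 4 remains. Either $M=\R^d$ and $C_T<\infty$, or $M=\Hy^d$ and $C_T=\infty$. There is an invariant and equivariant variable $\theta$ with $\mathfrak l\supset\mathfrak s_\theta$ almost surely, and equality holds with positive probability. By $(*)$, Theorem \ref{thm.poisson} follows from the next proposition.

\begin{prop}\label{pro.last}
In this situation there is an invariant and equivariant variable $Y\in\mathcal H$ centred at $\theta$.
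\end{prop}

The group $\R\simeq\mathfrak p_\theta/\mathfrak s_\theta$ acts on the part of the boundary above $\theta$, and we must show that it acts by translation on lines. This is not automatic: time-dependent random walks on $\R$ can have properly ergodic boundary flows \cite{CW}. Our argument follows the idea of essential values of cocycles \cite{Sc}.

\begin{proof}
\emph{Step 1: a gap property.}
Let $\theta_0$ be the forward endpoint of $e^{zH_0}o$. Choose Borel families of Busemann functions $B^\theta$ centred at $\theta$, and of isometries $s(\theta)$ with $s(\theta)B^{\theta_0}=B^\theta$. Put $\hat\z=s(\theta)^{-1}\z$ and $z\cdot\hat\z=e^{zH_0}\hat\z$. Define $\beta$ by $gB^\theta=B^{g\theta}+\beta(g,\theta)$. Since $\mathfrak l\supset\mathfrak s_\theta$, replacing $\z$ by $g\z$ replaces $\hat\z$ by $\beta(g,\theta)\cdot\hat\z$.

For some $\e_0\in(0,1)$, the event
\[
\Omega_0=\{z\cdot\hat\z\ne\hat\z\text{ whenever }0<|z|\le\e_0\}
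\]
has positive probability. It is $G$-invariant, so it depends only on the temporal process. Fix a typical temporal path in $\Omega_0$ and work under $\Pq$.

Suppose that, for each $j$, two paths of law $\Pq$ agree up to a deterministic time which tends to $T$ with $j$, and that $\hat\z_j'=D_j\cdot\hat\z_j$. By martingale convergence, $\mathrm{dist}(\hat\z_j,\hat\z_j')\to0$ in probability. On the other hand, $\mathrm{dist}(z\cdot\hat\z,\hat\z)$ has a positive infimum over $\e\le|z|\le\e_0$. Therefore
\begin{equation}\label{eq.gap}
\Pq(\e\le|D_j|\le\e_0)\to0\qquad\text{for every }\e>0.
\end{equation}

\smallskip\noindent\emph{Step 2: the cocycle.}
At a stopping time $\sigma<T$, read the future in the frame $g_\sigma$. Given $\sigma$, this future is independent of the past, and its law is invariant under $SO(d-1)$. Let $\zeta=(\zeta_1,\zeta^\perp)=g_\sigma^{-1}\theta\in\Sp^{d-1}$. By \eqref{eq.strict}, attaching the same future to another frame $g'_\sigma$ shifts $\hat\z$ by $\beta(g'_\sigma,\zeta)-\beta(g_\sigma,\zeta)$.

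In $\R^d$, take $B^\theta=-\la\cdot,\theta\ra$, and put $Q=\la x,\Theta\ra-\ell$, $\nu=v$ and $\varsigma=\zeta^\perp$. Then
\begin{equation}\label{eq.flat}
\beta(g,\zeta)=(Q+\ell)\zeta_1+\la\nu,\varsigma\ra,\qquad dQ=\la\nu,dW\ra-\tfrac{d-1}2(Q+\ell)\,dC.
\end{equation}

In $\Hy^d$, fix a null vector $n'$. By quasi-invariance, $\theta$ almost surely differs from its direction. Take $B^\theta=\log|\la\cdot,n_\theta\ra|$, where $n_\theta$ is the null vector of direction $\theta$ with $\la n_\theta,n'\ra=-1$. Let $b=\log|\la x,n'\ra|$, and let $(u,u^\perp)$ be the coordinates of $\nabla b$ in the frame $g$. This $u$ satisfies \eqref{eq.u} with $\mathrm{ct}=1$. Put
\[
Q=b+\log(1+u)-\ell=\log|\la x+\Theta,n'\ra|-\ell,\qquad\nu=\frac{u^\perp}{1+u},\qquad\varsigma=\frac{\zeta^\perp}{1+\zeta_1}.
\]
We have $|\la g(1,\zeta),n'\ra|=e^b(1+u\zeta_1+\la u^\perp,\zeta^\perp\ra)$. Up to a term depending only on $\zeta$, this gives the first formula below; the second is It\^o's formula:
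\begin{equation}\label{eq.hyp}
\begin{gathered}
\beta(g,\zeta)=Q+\ell+\log\big(1+2\la\nu,\varsigma\ra+|\nu|^2|\varsigma|^2\big),\\
dQ=\la\nu,dW\ra+\big(\tfrac{d-3}4|\nu|^2-\tfrac{d-1}4\big)dC.
\end{gathered}
\end{equation}

In $\R^d$ we have $\zeta_1\to1$ in probability as $\sigma\to T$. In $\Hy^d$ we claim that, given the past,
\begin{equation}\label{eq.front}
\Pq(\zeta_1\ge-1/2)\ge1/3.
\end{equation}
Since $\mathfrak l=\mathfrak s_\theta$, Lemma \ref{lem.periods} forces $x_{t_j'}\to\theta$. So $\zeta_1$ is the limit of the cosine of the angle between $\Theta_\sigma$ and the geodesic from $x_\sigma$ to $x_{t_j'}$. Spherical Brownian motion is reversible. Up to an isometry, the reversed curve on $[\sigma,t'_j]$ is therefore of the form \eqref{eq.g}, with reversed clocks. The cosine is the final value of $\la\nabla r,\Theta\ra$ for this curve, where $r$ is the distance to its starting point. Its mean is nonnegative: apply It\^o's formula to $\la\nabla\sqrt{r^2+\e},\Theta\ra$, use the convexity of $\sqrt{r^2+\e}$, and let $\e\to0$. Thus $\Eq\zeta_1\ge0$, which gives \eqref{eq.front}.

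\smallskip\noindent\emph{Step 3: rotating the future.}
Let $\sigma_j$ be stopping times bounded below by deterministic times tending to $T$. The filtration may be enlarged, provided the driving noise keeps independent increments. Put $p_j=|\nu_{\sigma_j}||\varsigma|$. Replace $p_j$ by $0$ if $\sigma_j=T$, or if $M=\Hy^d$ and $p_j>1/2$. We claim that
\begin{equation}\label{eq.p}
p_j\to0\quad\text{in probability}.
\end{equation}
When $p_j>0$, rotate the future about the geodesic tangent to $\Theta_{\sigma_j}$ by the angle $\e_0/(8+8p_j)$. We do so in a plane containing $\nu_{\sigma_j}$, chosen from the past. The angle is an invariant function of the future under $SO(d-1)$, so the new path still has law $\Pq$.

By \eqref{eq.flat} and \eqref{eq.hyp}, the resulting shift satisfies $|D_j|\le\e_0$. Given the past and $|\varsigma|$, the direction of $\varsigma$ is uniform. So $|D_j|\ge c\,\e_0p_j/(1+p_j)$ with conditional probability at least $1/2$. Now \eqref{eq.gap} gives \eqref{eq.p}.

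\smallskip\noindent\emph{Step 4: $\int|\nu|^2dC<\infty$ almost surely on $\Omega_0$.}
Suppose that this integral diverges with $\Pq$-probability $p>0$. Fix a small $\delta>0$ and times $s_j\to T$. Take two paths which agree up to a branching time. In $\R^d$ this time is $s_j$. In $\Hy^d$ it is the first time after $s_j$ at which $(1-u)^2\le\delta$. It occurs before $T$, since $u$ dominates a coordinate of a spherical Brownian motion with infinite clock.

After branching, run the paths independently until the time $\sigma_j$ at which $\int(|\nu|^2+|\nu'|^2)dC$ has increased by $\delta$. From then on, give them the same future in their respective frames. Each path has law $\Pq$, and $\Pq(\sigma_j<T)\ge p$.

On $\{\sigma_j<T\}$, the martingale part of $Q'-Q$ is the value at time $\delta$ of a standard Brownian motion. The rest of $Q'-Q$ is $O(\delta)$ in $\Hy^d$. In $\R^d$ it tends to zero in probability, because $C_T-C_{s_j}\to0$.

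In $\Hy^d$, the drift of $(1-u)^2$ is at most $(d+1)(1-u)dC\le2(d+1)|\nu|^2dC$. So $\Eq[(1-u_{\sigma_j})^2;\sigma_j<T]\le K\delta$. Hence $|\nu|,|\nu'|\le1/4$ at time $\sigma_j$, except with probability $O(\delta)$.

For small $\delta$ and large $j$, we therefore have, with probability at least $p/2$,
\[
\sigma_j<T,\qquad\delta^{2/3}\le|Q'_{\sigma_j}-Q_{\sigma_j}|\le\e_0/2,
\]
together with $|\nu|,|\nu'|\le1/4$ in $\Hy^d$. In $\Hy^d$, intersect this event with $\{\zeta_1\ge-1/2\}$. By \eqref{eq.front} the probability remains at least $p/6$, and now $|\nu||\varsigma|$ and $|\nu'||\varsigma|$ are at most $1/2$.

Apply \eqref{eq.p} to both paths. By \eqref{eq.flat} or \eqref{eq.hyp}, the shift between them on this event is $Q'_{\sigma_j}-Q_{\sigma_j}$, up to an error which tends to zero in probability. This contradicts \eqref{eq.gap}.

\smallskip\noindent\emph{Step 5: renormalization by the clock.}
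Let $B_t$ be the function \eqref{eq.B} of the osculating ray:
\[
B_t=\la x_t-\cdot\,,\Theta_t\ra-\eta(t)\ \text{ in }\R^d,\qquad B_t=\log|\la\cdot\,,x_t+\Theta_t\ra|-\eta(t)\ \text{ in }\Hy^d.
\]
Put $Z=\frac{d-1}2\int(1+\eta)\,dC$ in $\R^d$, and $Z=\frac{d-1}4C$ in $\Hy^d$. We show that $B_t+Z_t$ converges almost surely to some $B_*\in\mathcal H$.

In $\Hy^d$ we have $\PP(\Omega_0)=1$. By Step 4 and \eqref{eq.hyp}, $Q+Z$ converges. Apply this to a basis of null vectors $n'$: the vector $e^{Z-\eta}(x+\Theta)$ converges to a nonzero null vector.

In $\R^d$, put $N_t=\int_{t_0}^tw_2\,dC$, which tends to infinity. By \eqref{eq.v}, $e^{C/2}v$ is a Brownian motion in dimension $d-1\ge2$, with a clock asymptotic to $e^{C_T}N_t$. So $\Pq(|v_t|^2<\e N_t)$ is small for small $\e$ and late $t$. Step 4 and Jeulin's argument give $\int N\,dC<\infty$ on $\Omega_0$. This event has probability $0$ or $1$: it is invariant, and $dC\asymp\kappa\,dt$ along the path if $m(T)<\infty$. So it is almost sure. Given the initial point, \eqref{eq.v} and the identity
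\[
Q_t=\la x_{t_0},\Theta_t\ra-\int_{t_0}^t(1-\la\Theta_u,\Theta_t\ra)\,d\ell_u
\]
give $\Eq|v_t|^2+\Eq|Q_t|\le K(1+N_t)$. Hence $\int(|v|^2+|Q|)dC<\infty$. By \eqref{eq.flat} and Lemma \ref{lem.tail}, $Q+Z$ converges, and so does $B_t+Z_t$.

In both cases the centre of $B_*$ is invariant and equivariant. It is fixed by $\mathfrak s_\theta$, so it equals $\theta$ (in $\R^d$ both are $\Theta_T$).

\smallskip\noindent\emph{Step 6: conclusion.}
The function $B_*$ is equivariant, but it is not yet invariant, since $Z$ depends on the whole temporal path. However, $B_*-Z_t$ depends only on the path after $t$. Choose $\gamma_t\in G$ with $\gamma_tB^{\theta_0}=B_*-Z_t$, and put $\z_t=\gamma_t^{-1}\z$. This is a well-defined $G$-invariant function of the path after $t$, and
\[
\z_t=(Z_t-Z_{t'})\cdot\z_{t'}\qquad\text{for all }t,t'.
\]
For every $t'>t$, the variable $\z_t$ is thus a function of $(a_u)_{u\ge t}$ and of the increments after $t'$ of the Brownian motion $\int k^{-1/2}dW$. That Brownian motion is independent of the temporal process. By Kolmogorov's zero--one law, $\z_t$ is a function of $(a_u)_{u\ge t}$ alone.

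For a smooth function $\Psi$, in the sense of Lemma \ref{lem.periods}, put
\[
h(t,a,z)=\EE\big[\Psi\big((-z)\cdot\z_t\big)\mid a_t=a\big].
\]
The temporal process has positive transition densities, so there is a version for which $h(t,a_t,z+Z_t)$ is a martingale from every starting point. The $z$-derivatives of $h$ are bounded, and $\partial_zh(t,a_t,Z_t)\to-H_0\Psi(\z_{t_0})$. With positive probability, the stabilizer of $\z_{t_0}$ has Lie algebra $\mathfrak s_{\theta_0}$, which does not contain $H_0$. So for some $\Psi$ the limit is nonzero with positive probability.

Proposition \ref{pro.renorm} now shows that
\[
Y=\lim_{j\to\infty}\big(B_{s_j}+b_j(a_{s_j})\big)
\]
exists almost surely in $\mathcal H$. This variable is invariant, equivariant, and centred at $\theta$.
\end{proof}

\end{document}
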